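\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\BC}{\textup{BC}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\gtwo}{\texorpdfstring{\ensuremath{\textup{G}_2}}{G2}}

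\begin{document}

\title{A shooting construction of ALC \gtwo--manifolds of dihedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Foscolo, Haskins and Nordstr\"om that $S^3\times\mathcal{O}_{\mathbb{P}^1}(-4)$ carries a 1-parameter family of complete ALC \gtwo--holonomy metrics of dihedral type. The proof is a shooting argument for an explicit ODE system. It uses no gluing, no elliptic theory and no previously constructed \gtwo--metric. It also produces these metrics for every length of the circle at infinity, with the period of the 3-form held fixed.
\end{abstract}

\maketitle

\section*{Introduction}

A complete Riemannian metric is ALC (asymptotically locally conical) if its end approaches a circle bundle over a cone, with fibres of constant length. The end is of cyclic type if this bundle is principal, and of dihedral type if it becomes principal only on a double cover. In dimension 4 the two types are represented by the Taub--NUT and the Atiyah--Hitchin metric \cite{AH}. This paper concerns the analogue of the latter with holonomy \gtwo. It is known as the $\mathbb{A}_7$ family, and was found numerically by Hori--Hosomichi--Page--Rabad\'an--Walcher \cite{HHPRW}.

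\subsection*{Main results}

We give a new proof of the first main theorem of Foscolo--Haskins--Nordstr\"om \cite{FHN}, in the following precise form. The meaning of ALC is the same as in \cite{FHN} and is recalled in Definition \ref{def:ALC}.

\begin{mtheorem}\label{mthm:A7}
There are an interval $I\subset(0,\infty)$ of positive length and torsion-free \gtwo--structures $\varphi_\ell$, $\ell\in I$, on $M=S^3\times\mathcal{O}_{\mathbb{P}^1}(-4)$, depending continuously on $\ell$ in $C^\infty_{\textup{loc}}$, such that
\begin{enumerate}
\item the metric of $\varphi_\ell$ is complete and its holonomy group is \gtwo;
\item $\varphi_\ell$ is ALC of dihedral type, with rate $-2$ and circle length $2\pi\ell$;
\item $|\int_{S^3}\varphi_\ell|=4\pi^2$, and no two of the metrics are homothetic.
\end{enumerate}
\end{mtheorem}

The proof in \cite{FHN}, the only earlier one that we know of, is by desingularisation. It starts from two non-explicit solutions constructed in \cite{FHN:Coho1}, a conically singular ALC space and an asymptotically conical manifold. These are glued following Karigiannis \cite{Karigiannis}, and the torsion is removed by an ALC version of Joyce's perturbation theorem \cite{Joyce}. That step rests in turn on weighted Fredholm and Hodge theory for ALC manifolds. None of these ingredients is needed below. (They have many other applications in \cite{FHN}, which we do not address.)

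Gluing reaches only the end of the family where the circle is long, and \cite{FHN} closes by asking for an ODE construction of the entire family. Two further estimates, which play no part in the proof of Theorem \ref{mthm:A7}, give all circle lengths.

\begin{mtheorem}\label{mthm:All}
In Theorem \ref{mthm:A7} one can take $I=(0,\infty)$.
\end{mtheorem}

\subsection*{The shooting argument}

We look for $\SU(2)^2$--invariant solutions and use the enclosed volume $s$ as the radial variable. The equations for the coefficients $u_0,\dots,u_3$ of $\varphi$ and $x_1,x_2,x_3$ of $\ast\varphi$ are then
\[
u_0'=\frac1{x_1}+\frac1{x_2}+\frac1{x_3},\qquad
u_i'=-\frac1{x_i}+\frac1{x_j}+\frac1{x_k},\qquad
x_i'=\frac1{u_0}-\frac1{u_i}+\frac1{u_j}+\frac1{u_k}.
\]
The differences $X=x_1-x_2$ and $U=u_2-u_1$ measure the failure of circle-invariance. Both are positive on the singular orbit, and each decreases as long as the other is positive. For some initial data $X$ vanishes first and for others $U$ does, so in between there are solutions for which neither ever vanishes. These exist for all $s$. Their asymptotics follow from comparing two differential inequalities: the products $x_2u_3$ and $x_3u_2$ grow at most linearly, whereas $(x_3-x_2)(u_3-u_2)$ grows faster.

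Several ingredients are known. The ansatz is due to Brandhuber--Gomis--Gubser--Gukov \cite{BGGG} and Cveti\v{c}--Gibbons--L\"u--Pope, see \cite{CGLP}. The ODE system is a reparametrisation of Hitchin's flow \cite{Hitchin} in the Hamiltonian form used in \cite{FHN:Coho1}. The solutions near the singular orbit appear in \cite[Proposition 4.5]{FHN:Coho1}; we include a short derivation. That their initial data must be tuned along a curve was observed numerically in \cite[\S4.2.3]{HHPRW}. The topological step is an instance of Wa\.zewski's principle, and the monotone quantity in Proposition \ref{prop:Injective} is the usual one for concave--convex Hamiltonians \cite{Rockafellar}. What we add is the trapping region and the estimates within it.

Apart from textbook material we use three results.
\begin{itemize}
\item A \gtwo--structure that is closed and coclosed is parallel \cite{FG}.
\item A simply connected manifold with a parallel \gtwo--structure and no nonzero parallel 1-form has holonomy \gtwo\ \cite{Bryant}.
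\item If $J_1,J_2$ are compact intervals and $F\colon J_1\times J_2\to J_2$ is continuous, then $\{(a,c):F(a,c)=c\}$ has a connected component that projects onto $J_1$ (Browder \cite{Browder}; see also \cite{Solan}).
\end{itemize}

\subsection*{Organisation of the paper}

Section \ref{sec:Setup} derives the ODE system and its local solutions. Section \ref{sec:Shooting} contains the shooting argument, and Section \ref{sec:End} shows that the resulting solutions are ALC. Both theorems are proved in Section \ref{sec:Existence}.

\section{Cohomogeneity-one \gtwo--structures}\label{sec:Setup}

In this section we fix the asymptotic model, reduce the torsion-free condition to an ODE system and solve that system near the singular orbit. We often omit the symbol $\wedge$, and $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. We write $\qi,\qj,\qk$ for the unit quaternions, with $\C=\R+\R\qi$.

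\subsection{ALC \gtwo--manifolds}

Suppose that a 1-form $e^0$ and the real and imaginary parts of complex 1-forms $\alpha_1,\alpha_2,\alpha_3$ form a coframe on a 7-manifold. Put $\omega=\frac{\qi}{2}\sum\alpha_i\overline{\alpha}_i$ and $\Omega=\alpha_1\alpha_2\alpha_3$. Then
\begin{equation}\label{eq:Standard}
\varphi=e^0\wedge\omega+\Real\Omega,\qquad \ast\varphi=\tfrac12\omega^2-e^0\wedge\Imag\Omega
\end{equation}
are a \gtwo--structure and its dual 4-form, and the coframe is orthonormal.

A Sasaki--Einstein structure on a closed 5-manifold $\Sigma^+$ consists of forms $\eta,\omega_1,\omega_2,\omega_3$ such that $(\omega_1,\omega_2,\omega_3)=(e^{12}+e^{34},e^{13}+e^{42},e^{14}+e^{23})$ in suitable local coframes $\eta,e^1,\dots,e^4$, and
\begin{equation}\label{eq:SE}
d\eta=2\omega_1,\qquad d\omega_2=-3\eta\wedge\omega_3,\qquad d\omega_3=3\eta\wedge\omega_2.
\end{equation}
The cone over $\Sigma^+$ is Calabi--Yau, with $\omega_{\textup C}=d(\frac12r^2\eta)$ and $\Real\Omega_{\textup C}=d(\frac13r^3\omega_2)$. Let $N^+\to\Sigma^+$ be a principal circle bundle with a connection $\theta$ such that $d\theta\wedge\omega_i=0$ for all $i$. For $\ell>0$ the model metric on $\R^+\times N^+$ is $g_\BC=dr^2+r^2g_{\Sigma^+}+\ell^2\theta^2$, and the model 3-form is
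\begin{equation}\label{eq:Model}
\varphi'_\BC=\ell\,\theta\wedge\omega_{\textup C}+\Real\Omega_{\textup C}-\tfrac12\ell r^2\eta\wedge d\theta
=d\big(\tfrac13r^3\omega_2+\tfrac12\ell r^2\eta\wedge\theta\big).
\end{equation}
A \emph{standard involution} is an involution $\iota$ of $N^+$ that covers a free involution of $\Sigma^+$, preserves $\omega_2$ and changes the signs of $\theta,\eta,\omega_1,\omega_3$.

\begin{definition}[\cite{FHN}]\label{def:ALC}
A \gtwo--structure $\varphi$ is \emph{ALC of dihedral type}, with rate $\nu<-1$ and circle length $2\pi\ell$, if the complement of a compact set can be identified with $(R,\infty)\times N^+/\iota$ so that, on the double cover,
\[
|\nabla^n(\varphi-\varphi'_\BC)|=O(r^{\nu-n})\qquad\text{for all }n\geq0.
\]
Norms and derivatives are those of $g_\BC$ or, equivalently, of the metric of $\varphi'_\BC$.
\end{definition}

The normalisation $\ell=1$ used in \cite{FHN} is obtained by passing to $\ell^{-3}\varphi$.

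\subsection{The ODE system}

Let $G=\SU(2)\times\SU(2)$. Write the Maurer--Cartan forms of the two factors as $\frac12(e_1\qi+e_2\qj+e_3\qk)$ and $\frac12(e'_1\qi+e'_2\qj+e'_3\qk)$. The forms $h_i=\frac12(e_i-e_i')$ and $v_i=\frac12(e_i+e_i')$ satisfy
\[
dh_i=-v_jh_k-h_jv_k,\qquad dv_i=-v_jv_k-h_jh_k.
\]
Set
\[
\gamma_0=h_1h_2h_3,\quad \gamma_i=-h_iv_jv_k,\quad
\hat\gamma_0=-v_1v_2v_3,\quad \hat\gamma_i=v_ih_jh_k,\quad \sigma_i=h_jv_jh_kv_k.
\]
For $\alpha\in\{0,1,2,3\}$ let $m_{\alpha i}=-1$ if $\alpha=i$ and $m_{\alpha i}=1$ otherwise. The structure equations give
\begin{equation}\label{eq:Structure}
d(h_iv_i)=\sum_\alpha m_{\alpha i}\gamma_\alpha,\qquad
d\hat\gamma_\alpha=-\sum_i m_{\alpha i}\sigma_i,\qquad d\gamma_\alpha=0,\qquad d\sigma_i=0.
\end{equation}

\begin{lemma}\label{lem:ODE}
Let $u_\alpha(s)$, $x_i(s)$ be positive functions on an interval $J$ satisfying
\begin{gather}
u_\alpha'=\sum_i\frac{m_{\alpha i}}{x_i},\qquad x_i'=\sum_\alpha\frac{m_{\alpha i}}{u_\alpha},\label{eq:ODE}\\
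x_1x_2x_3=u_0u_1u_2u_3.\label{eq:Constraint}
\end{gather}
Then the following is a torsion-free \gtwo--structure on $J\times G$:
\begin{equation}\label{eq:Phi}
\varphi=\sum_i x_i^{-1}\,ds\,h_iv_i+\sum_\alpha u_\alpha\gamma_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:Standard} take $e^0=ds/\sqrt{x_1x_2x_3}$ and $\alpha_i=\sqrt{u_0u_i/x_i}\;h_i+\qi\sqrt{u_ju_k/x_i}\;v_i$. By \eqref{eq:Constraint} the result is \eqref{eq:Phi}, with $\ast\varphi=\sum x_i\sigma_i-\sum u_\alpha^{-1}ds\,\hat\gamma_\alpha$. Both forms are closed by \eqref{eq:Structure} and \eqref{eq:ODE}.
\end{proof}

Note that \eqref{eq:ODE} implies $\sum x_i'/x_i=\sum u_\alpha'/u_\alpha$. Hence the ratio of the two sides of \eqref{eq:Constraint} is constant along any positive solution of \eqref{eq:ODE}.

\subsection{Closing smoothly on the singular orbit}

Let $k_\vartheta=(e^{\qi\vartheta},e^{-\qi\vartheta})\in G$, and let $M$ be the quotient of $G\times\C$ by the circle action $(g,\zeta)\mapsto(gk_\vartheta,e^{4\qi\vartheta}\zeta)$. The product $g_1\qj g_2^{-1}$ is invariant under this action. So $[g_1,g_2,\zeta]\mapsto(g_1\qj g_2^{-1},[g_1,\zeta])$ is a diffeomorphism from $M$ to $S^3\times\mathcal{O}_{\mathbb{P}^1}(-4)$.

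Let $\Gamma\cong\Z_4$ be generated by $k_{\pi/2}$. We identify $(0,\infty)\times G/\Gamma$ with $M\setminus\{\zeta=0\}$ by $(s,g\Gamma)\mapsto[g,\sqrt s]$. Put $\xi=h_2+\qi v_3$ and $\chi=v_2+\qi h_3$. Pulling back by $(g,\vartheta)\mapsto gk_\vartheta$ has the effect
\begin{equation}\label{eq:Weights}
v_1\mapsto v_1,\qquad h_1\mapsto h_1+2\,d\vartheta,\qquad \xi\mapsto e^{-2\qi\vartheta}\xi,\qquad \chi\mapsto e^{-2\qi\vartheta}\chi.
\end{equation}
In particular $k_{\pi/2}$ fixes $h_1,v_1$ and changes the signs of $h_2,v_2,h_3,v_3$, so \eqref{eq:Phi} is $\Gamma$--invariant.

\begin{prop}\label{prop:Local}
For all $a,b,c>0$ there is a solution of \eqref{eq:ODE} and \eqref{eq:Constraint}, positive for small $s>0$ and depending analytically on $(a,b,c)$, with
\[
(u_0,u_1,u_2,u_3)=(0,0,a,b),\qquad (x_1,x_2,x_3)=(c,0,0)\qquad\text{at }s=0.
\]
The form \eqref{eq:Phi} extends across $\{\zeta=0\}\subset M$ as a \gtwo--structure, jointly smooth in the point and the parameters. If $a=b$, then $u_2\equiv u_3$ and $x_2\equiv x_3$.
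\end{prop}

\begin{proof}
Substitute
\[
u_0=\sqrt s f_1+sf_3,\quad u_1=\sqrt s f_1-sf_3,\quad x_3=\sqrt s f_2+sf_4,\quad x_2=\sqrt s f_2-sf_4,
\]
and abbreviate $E_1=f_1^2-sf_3^2$, $E_2=f_2^2-sf_4^2$. Then \eqref{eq:ODE} becomes
\begin{gather*}
sf_1'=\frac{2f_2}{E_2}-\frac{f_1}2,\qquad sf_2'=\frac{2f_1}{E_1}-\frac{f_2}2,\qquad
sf_3'=\frac1{x_1}-f_3,\qquad sf_4'=\frac1{u_2}-\frac1{u_3}-f_4,\\
u_2'=\frac1{x_1}-\frac{2f_4}{E_2},\qquad u_3'=\frac1{x_1}+\frac{2f_4}{E_2},\qquad
x_1'=\frac1{u_2}+\frac1{u_3}-\frac{2f_3}{E_1}.
\end{gather*}
This has the form $sY'=\Phi(s,Y)$ for $Y=(f_1,\dots,f_4,u_2,u_3,x_1)$. The map $\Phi$ is holomorphic near $(0,Y_0)$ and vanishes at that point, where
\[
Y_0=\big(2(\tfrac{c}{ab})^{1/4},\ 2(\tfrac{ab}{c})^{1/4},\ \tfrac1c,\ \tfrac1a-\tfrac1b,\ a,\ b,\ c\big).
\]
The matrix $L=\partial_Y\Phi(0,Y_0)$ is block triangular, and its only eigenvalues are $0$ and $-1$. Write $\Phi(s,Y_0+sY_1)=s(LY_1+\Phi_1)+s^2\Phi_2(s,Y_1)$, where $\Phi_1=\partial_s\Phi(0,Y_0)$. Then $Y=Y_0+sY_1$ is a solution provided that
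\[
Y_1(s)=\int_0^1\tau^{-L}\big(\Phi_1+\tau s\,\Phi_2(\tau s,Y_1(\tau s))\big)\,d\tau .
\]
Since $\tau^{-L}$ is integrable, the right-hand side is a contraction of a ball in the space of bounded holomorphic functions of $(s,a,b,c)$ on a small polydisc. This gives an analytic solution. It is the only one with $Y(0)=Y_0$, because $n-L$ is invertible for all integers $n\geq1$. Hence it is real, and symmetric in the indices $2,3$ if $a=b$. The constraint \eqref{eq:Constraint} holds because $cf_2(0)^2=abf_1(0)^2$.

For the extension, put $y_i=\int_0^s x_i^{-1}\,ds$. Then
\begin{equation}\label{eq:y}
u_\alpha=u_\alpha(0)+\sum_i m_{\alpha i}y_i,\qquad
\varphi=a\gamma_2+b\gamma_3+d\beta,\qquad \beta=\sum_i y_i\,h_iv_i.
\end{equation}
Here $y_1=sf_3$ and $y_2+y_3=\sqrt s f_1$, while $y_2-y_3=\frac12(u_3-u_2+a-b)$ is analytic in $s=|\zeta|^2$ and vanishes at $0$. Pull back to $G\times\C^*$, writing $\zeta=\sqrt s\,e^{-4\qi\vartheta}$. By \eqref{eq:Weights} we get $\gamma_2=-\frac{\qi}2v_1\xi\overline\xi$, $\gamma_3=-\frac{\qi}2v_1\chi\overline\chi$ and
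\[
\beta=f_3\big(|\zeta|^2h_1-\tfrac12\Imag(\overline\zeta\,d\zeta)\big)v_1+\tfrac12f_1\Real(\zeta\,\xi\chi)+\tfrac12(y_2-y_3)\Real(\xi\overline\chi).
\]
These forms are smooth across $\zeta=0$, and basic there by continuity, so they are smooth on $M$. Along $\zeta=0$,
\[
\varphi=-v_1\wedge\tfrac{\qi}2\big(c^{-1}d\zeta\,d\overline\zeta+a\,\xi\overline\xi+b\,\chi\overline\chi\big)+\tfrac12f_1(0)\Real(d\zeta\,\xi\chi).
\]
After rescaling $-v_1,d\zeta,\xi,\chi$ by positive constants this is of the form \eqref{eq:Standard}.
\end{proof}

\section{Trapped solutions}\label{sec:Shooting}

In this section we find local solutions that extend to all of $M$. We fix the scale by taking
\[
b=2-a,\qquad (a,c)\in\cP=(0,1]\times(0,\infty),
\]
and continue each solution to its maximal interval $(0,s_{\max})$ of existence as a positive solution. Set
\[
X=x_1-x_2,\qquad U=u_2-u_1,\qquad W=x_3-x_2,\qquad D=u_3-u_2.
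\]
Subtracting equations in \eqref{eq:ODE} gives two linear systems:
\begin{equation}\label{eq:Differences}
X'=-\frac{2U}{u_1u_2},\quad U'=-\frac{2X}{x_1x_2},\qquad\qquad
W'=\frac{2D}{u_2u_3},\quad D'=\frac{2W}{x_2x_3}.
\end{equation}
If $a<1$ then $D(0)>0=W(0)$, so $D$ and $W$ are positive and increasing for $s>0$. If $a=1$ they vanish identically. Also $u_0>u_1$, since $(u_0-u_1)'=2/x_1$.

Initially $X=c$ and $U=a$. Let $(0,T)$ be the largest interval on which both are positive. On this interval $u_1$ is the smallest of the $u_\alpha$, $x_2$ is the smallest of the $x_i$, and
\begin{equation}\label{eq:Increasing}
u_1'=\frac{X}{x_1x_2}+\frac1{x_3}>0,\qquad x_2'=\frac{U}{u_1u_2}+\frac1{u_0}+\frac1{u_3}>\frac1{u_3}.
\end{equation}
If $T$ is finite, then as $s\to T$ all seven functions are bounded away from zero and have bounded derivatives, so $T<s_{\max}$.

\begin{definition}
The solution is \emph{trapped} if $T=\infty$. We denote by $\cZ\subset\cP$ the set of parameters of trapped solutions, and put $\cZ^\circ=\cZ\cap\{a<1\}$.
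\end{definition}

A trapped solution defines a torsion-free \gtwo--structure on the whole of $M$.

\begin{lemma}\label{lem:Growth}
For a trapped solution there is $C>0$ such that, for large $s$,
\[
u_1\geq C^{-1}s^{1/7},\qquad x_2u_3+x_3u_2\leq\tfrac{15}2s,\qquad x_2\geq C^{-1}s^{2/15}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ODE} and \eqref{eq:y},
\[
\Big(\sum_i x_iy_i\Big)'=3+\sum_\alpha\frac{u_\alpha-u_\alpha(0)}{u_\alpha}<7,
\]
so $\sum x_iy_i\leq7s$. In particular $y_3'=1/x_3\geq y_3/(7s)$, and $y_3\geq y_3(1)s^{1/7}$ for $s\geq1$. Since $x_1>x_2$ we have $y_1\leq y_2$. So \eqref{eq:y} gives
\[
u_1\geq y_3,\qquad u_2-a\leq y_3,\qquad u_3-b\leq y_1+y_2.
\]
This proves the first estimate and shows that $x_2(u_3-b)+x_3(u_2-a)\leq7s$. The second follows, because $u_2$ and $u_3$ tend to infinity. Finally \eqref{eq:Increasing} now gives $x_2'\geq 2x_2/(15s)$ for large $s$.
\end{proof}

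Let $\cP_+$ be the set of parameters for which $U<0<X$ at some time, and $\cP_-$ the set for which $X<0<U$ at some time.

\begin{prop}\label{prop:Shooting}
The sets $\cP_\pm$ are disjoint and open in $\cP$, and $\cZ=\cP\setminus(\cP_+\cup\cP_-)$. Moreover
\begin{enumerate}
\item $(a,c)\in\cP_-$ if $27c^3<(a/4)^4$;
\item $(a,c)\in\cP_+$ if $c\geq28$.
\end{enumerate}
In particular, for every $a\in(0,1]$ there is some $c$ with $(a,c)\in\cZ$.
\end{prop}

\begin{proof}
Openness follows from continuous dependence on the parameters. By \eqref{eq:Differences}, each of the two sign conditions persists once it holds, so the sets are disjoint. Neither meets $\cZ$. If $T<\infty$, then exactly one of $X,U$ vanishes at $T$, by uniqueness for the linear system \eqref{eq:Differences}, and its derivative there is negative. So the parameter lies in $\cP_-$ if $X(T)=0$ and in $\cP_+$ if $U(T)=0$. In the rest of the proof $s\in(0,T)$.

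(i) The sum $u_1+u_2$ increases from the value $a$. So as long as $u_1\leq a/4$ we have $u_2\geq3u_1$, and
\[
X'=\frac2{u_2}-\frac2{u_1}\leq-\frac4{3u_1},\qquad (x_2+x_3)'=\frac2{u_0}+\frac2{u_1}\leq\frac4{u_1}.
\]
Hence $3X+x_2+x_3\leq3c$, and every $x_i$ is at most $3c$. By \eqref{eq:Constraint}, $u_1^4\leq27c^3<(a/4)^4$. Thus $u_1$ never reaches $a/4$. It follows that $U\geq a/2$ throughout and, by Lemma \ref{lem:Growth}, that $T<\infty$. Therefore $X(T)=0$.

(ii) The sum $x_1+x_2$ increases from the value $c$. So as long as $x_2\leq c/4$ we have $x_1\geq3x_2$, and
\[
U'=\frac2{x_1}-\frac2{x_2}\leq-\frac4{3x_2},\qquad (u_0+u_3)'=\frac2{x_1}+\frac2{x_2}\leq\frac4{x_2}.
\]
Hence $3U+u_0+u_3\leq3a+b\leq4$, and every $u_\alpha$ is at most $4$. By \eqref{eq:Constraint}, $x_2^3\leq4^4<(c/4)^3$. Thus $x_2$ never reaches $c/4$. As before $X\geq c/2$ and $T<\infty$, so $U(T)=0$.
\end{proof}

\section{Asymptotic behaviour on the end}\label{sec:End}

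We now show that every parameter in $\cZ^\circ$ gives an ALC structure of dihedral type. We first estimate the coefficient functions and then identify the model.

\subsection{Growth of the coefficients}

Introduce the averages
\[
p=\tfrac12(u_0+u_3),\qquad q=\tfrac12(u_1+u_2),\qquad x=\tfrac12(x_1+x_2).
\]
By \eqref{eq:y} we have $u_1+u_2+u_3-u_0=a+b=2$. Hence $u_0=p+(q-1)$ and $u_3=p-(q-1)$. With $\delta_1=X/(2x)$, $\delta_2=U/(2q)$ and $\delta_3=(q-1)/p$, the system \eqref{eq:ODE} gives
\begin{equation}\label{eq:Averages}
xp'=\frac2{1-\delta_1^2},\qquad px'=\frac2{1-\delta_3^2},\qquad
x_3q'=1,\qquad qx_3'=\frac2{1-\delta_2^2}-\frac qp\,\frac{2\delta_3}{1-\delta_3^2}.
\end{equation}

\begin{prop}\label{prop:Asymptotics}
There is a continuous function $\ell\colon\cZ^\circ\to(0,\infty)$ with the following property. Given a parameter in $\cZ^\circ$, define $r$ and $\epsilon_1,\dots,\epsilon_4$ by $s=\ell r^6/81$ and
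\[
p=\tfrac29r^3(1+\epsilon_1),\quad q=\tfrac13\ell r^2(1+\epsilon_2),\quad
x=\tfrac29\ell r^3(1+\epsilon_3),\quad x_3=\tfrac19r^4(1+\epsilon_4).
\]
Then $(r\partial_r)^n(\epsilon_1,\dots,\epsilon_4)=O(r^{-2})$ for all $n\geq0$. Moreover $X$, $U$ and all their derivatives decay faster than any power of $r$.
\end{prop}

\begin{proof}
\emph{Step 1: the ratio $q/p$ decays.} Since $a<1$, both $D$ and $W$ are positive. Use \eqref{eq:Differences}, the inequality of arithmetic and geometric means (twice) and Lemma \ref{lem:Growth}. For large $s$,
\[
(\log DW)'=\frac{2W}{Dx_2x_3}+\frac{2D}{Wu_2u_3}\geq\frac4{\sqrt{x_2u_3\cdot x_3u_2}}
\geq\frac8{x_2u_3+x_3u_2}\geq\frac{16}{15s}.
\]
Thus $x_3u_3\geq DW\geq C^{-1}s^{16/15}$, whereas $x_3u_2=O(s)$. Hence $q/p\leq2u_2/u_3=O(s^{-1/15})$.

\emph{Step 2: the leading terms.} Recall that $0<X\leq c$ and $0<U\leq a$. By Step 1 and Lemma \ref{lem:Growth}, the quantities $\delta_1,\delta_2,\delta_3$ and $q/p$ are $O(s^{-\kappa})$ with $\kappa=\frac1{15}$. Adding the equations \eqref{eq:Averages} in pairs and integrating, we find
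\[
px=4s\big(1+O(s^{-2\kappa})\big),\qquad qx_3=3s\big(1+O(s^{-2\kappa})\big).
\]
So $(\log p)'=\frac1{2s}+O(s^{-1-2\kappa})$ and $(\log q)'=\frac1{3s}+O(s^{-1-2\kappa})$. Hence there are $\lambda,\mu>0$ such that, up to factors $1+O(s^{-2\kappa})$,
\[
p=\lambda s^{1/2},\qquad q=\mu s^{1/3},\qquad x=4\lambda^{-1}s^{1/2},\qquad x_3=3\mu^{-1}s^{2/3}.
\]
These expansions allow us to repeat the argument with $\kappa=\frac16$. The constraint \eqref{eq:Constraint} gives $\lambda^4\mu^3=48$. Put $\ell=4/\lambda^2$, so that $\mu^3=3\ell^2$. Then the leading terms are the stated ones, and $\epsilon_1,\dots,\epsilon_4$ are $O(s^{-1/3})=O(r^{-2})$.

All constants so far, including those in Lemma \ref{lem:Growth}, are controlled by $a,c$ and by values of the solution at fixed finite times. They can therefore be chosen locally uniformly on $\cZ^\circ$. So $s^{-1/2}p\to\lambda$ locally uniformly, and $\ell$ is continuous.

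\emph{Step 3: decay of $X$ and $U$.} Both functions are positive and decreasing. Integrate \eqref{eq:Differences} over $[s,2s]$, using $u_1u_2=O(s^{2/3})$ and $x_1x_2=O(s)$:
\[
X(s)\geq C^{-1}s^{1/3}\,U(2s),\qquad U(s)\geq C^{-1}X(2s).
\]
Hence $U(4s)\leq C^2s^{-1/3}U(s)$. By iteration $U$ decays faster than any power, and then so does $X$.

\emph{Step 4: derivatives.} Let $w=(\epsilon_1,\dots,\epsilon_4,r^{-2},X,U)$, so that $w=O(r^{-2})$. The quantities $\delta_1^2,\delta_2^2,\delta_3^2$ and $\delta_3q/p$ are smooth functions of $w$ near $0$ that vanish at $0$. As $r\partial_r=6s\partial_s$, equations \eqref{eq:Averages} and \eqref{eq:Differences} take the form
\[
r\partial_r(\epsilon_1,\dots,\epsilon_4)=F_0(w),\qquad r\partial_rX=r^2U\,F_1(w),\qquad r\partial_rU=X\,F_2(w),
\]
with $F_0,F_1,F_2$ smooth near $0$ and $F_0(0)=0$. The bounds on $(r\partial_r)^n$ follow by induction on $n$.
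\end{proof}

\subsection{The asymptotic model}

Let $N^+=G/\{\pm(1,1)\}$ and $\Sigma^+=G/K_\infty$, where $K_\infty=\{(e^{\qk t},e^{\qk t}):t\in\R\}$. Then $N^+\to\Sigma^+$ is a principal circle bundle. On a fibre $v_3=2\,dt$ with $t\in\R/\pi\Z$, so $\theta=v_3$ is a connection. Put
\[
\eta=\tfrac23h_3,\quad \omega_1=\tfrac13(h_2v_1-h_1v_2),\quad
\omega_2=\tfrac13(h_1v_1+h_2v_2),\quad \omega_3=\tfrac13(v_1v_2-h_1h_2).
\]
The structure equations give \eqref{eq:SE}. Neither these forms nor their differentials involve $v_3$, so they descend to $\Sigma^+$. They have the required algebraic form, with $(e^1,\dots,e^4)=(h_1,-v_2,v_1,-h_2)/\sqrt3$. So they define a Sasaki--Einstein structure, the usual one on the link of the conifold. The curvature $d\theta=-v_1v_2-h_1h_2$ satisfies $d\theta\wedge\omega_i=0$.

Right multiplication by $k_{\pi/2}$ is an involution $\iota$ of $N^+$ with quotient $G/\Gamma$. It covers a free involution of $\Sigma^+$, because $k_{\pi/2}$ normalises $K_\infty$ and does not belong to it. Since it changes the signs of $h_2,v_2,h_3,v_3$ and fixes $h_1,v_1$, it is a standard involution.

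\begin{prop}\label{prop:ALC}
For every parameter in $\cZ^\circ$, the structure $\varphi$ on $M$ is ALC of dihedral type with rate $-2$ and circle length $2\pi\ell$. Its metric is complete and has holonomy \gtwo.
\end{prop}

\begin{proof}
By \eqref{eq:Structure} and \eqref{eq:ODE}, and since $\frac32\eta\wedge d\theta=\gamma_3-\gamma_0$, we can rewrite \eqref{eq:Phi} as
\[
\varphi=\tfrac32\,d(p\,\omega_2+q\,\eta\wedge\theta)+\tfrac32\eta\wedge d\theta+\tfrac14\,d\big(U(h_1v_1-h_2v_2)\big).
\]
Subtracting \eqref{eq:Model} gives
\begin{equation}\label{eq:Error}
\varphi-\varphi'_\BC=d\big(\tfrac13r^3\epsilon_1\,\omega_2+\tfrac12\ell r^2\epsilon_2\,\eta\wedge\theta\big)
+\tfrac32\eta\wedge d\theta+\tfrac14\,d\big(U(h_1v_1-h_2v_2)\big).
\end{equation}
Use the $g_\BC$--orthonormal coframe formed by $dr$, $\ell\theta$ and $r$ times a local orthonormal coframe of $\Sigma^+$. Its connection coefficients are sums of functions on $\Sigma^+$ multiplied by $r^{-1}$ or $r^{-2}$. The components of the first two terms in \eqref{eq:Error} are sums of functions on $\Sigma^+$ multiplied by functions $F(r)$ with $F^{(n)}=O(r^{-2-n})$. They are constant along the fibres, so each covariant derivative gains a factor $r^{-1}$. The last term and all its covariant derivatives decay faster than any power of $r$. This verifies Definition \ref{def:ALC} with $\nu=-2$.

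In particular the metric is complete and its curvature tends to zero at infinity. The manifold $M$ is simply connected. If it had a nonzero parallel 1-form, it would split isometrically as $\R\times M'$ by de Rham's theorem. The norm of the curvature would be constant along the $\R$ factor, and so zero. Then $M$ would be $\R^7$, contradicting $H_3(M)=\Z$. Hence the holonomy is \gtwo.
\end{proof}

\section{Existence results}\label{sec:Existence}

We now have a metric of the required kind for each $a\in(0,1)$. It remains to arrange these metrics in a continuous family and to distinguish them. The circle length serves both purposes.

\subsection{The circle length as a parameter}

\begin{prop}\label{prop:Injective}
The function $\ell\colon\cZ^\circ\to(0,\infty)$ is injective.
\end{prop}

\begin{proof}
Suppose that two distinct parameters give solutions $(u_\alpha,x_i)$ and $(\tilde u_\alpha,\tilde x_i)$ with the same $\ell$. Write $\Delta f=f-\tilde f$ for the difference at equal values of $s$, and set $z_i=\frac12\Delta(u_j+u_k)$. Then $z_i'=\Delta(1/x_i)$. Also $\sum_im_{\alpha i}z_i=\Delta u_\alpha$, because $\Delta u_0=\Delta(u_1+u_2+u_3)$. Hence $Q=-\sum z_i\,\Delta x_i$ satisfies
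\[
Q'=\sum_i\frac{(\Delta x_i)^2}{x_i\tilde x_i}+\sum_\alpha\frac{(\Delta u_\alpha)^2}{u_\alpha\tilde u_\alpha}.
\]
At $s=0$ we have $z_1=\Delta x_2=\Delta x_3=0$, so $Q(0)=0$. As the parameters differ, $Q$ is positive and nondecreasing for $s>0$.

Now put $d_n=\Delta\epsilon_n=O(s^{-1/3})$ for $n=1,\dots,4$. By Proposition \ref{prop:Asymptotics}, as $s\to\infty$,
\begin{align*}
-Q&=\Delta p\,\Delta x+\Delta q\,\Delta x_3+\tfrac14\Delta U\,\Delta X=s\,(4d_1d_3+3d_2d_4)+o(1),\\
Q'&\geq(1-o(1))\,(2d_1^2+2d_2^2+2d_3^2+d_4^2).
\end{align*}
The second line uses $(\Delta u_0)^2+(\Delta u_3)^2\geq2(\Delta p)^2$ and the corresponding inequalities for $q$ and $x$. It follows that $Q\leq(\frac32+o(1))sQ'+o(1)$. Since $Q$ is eventually bounded away from zero, $Q\leq2sQ'$ for large $s$, and so $Q\geq C^{-1}s^{1/2}$. But the first line gives $Q=O(s^{1/3})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:A7}]
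Fix $0<a_0<a_1<1$, and $c_0>0$ with $27c_0^3<(a_0/4)^4$. By Proposition \ref{prop:Shooting}, the continuous function
\[
\Theta=\operatorname{dist}(\,\cdot\,,\cP\setminus\cP_+)-\operatorname{dist}(\,\cdot\,,\cP\setminus\cP_-)
\]
vanishes exactly on $\cZ$. On the rectangle $[a_0,a_1]\times[c_0,28]$ it is negative for $c=c_0$ and positive for $c=28$. Let $F(a,c)$ be the point of $[c_0,28]$ nearest to $c-\Theta(a,c)$. Then $F(a,c)=c$ exactly when $\Theta(a,c)=0$. Browder's theorem provides a compact connected set $\mathcal C\subset\cZ^\circ$ that projects onto $[a_0,a_1]$.

Being continuous and injective, $\ell$ maps $\mathcal C$ homeomorphically onto an interval $I$ of positive length. For $\ell\in I$ let $\varphi_\ell$ be the corresponding structure on $M$. It depends continuously on $\ell$ in $C^\infty_{\textup{loc}}$, by Proposition \ref{prop:Local} and smooth dependence of ODE solutions on their initial data. Parts (i) and (ii) are Proposition \ref{prop:ALC}.

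For (iii), note that the sphere $\{[g_1,1,0]\}$ generates $H_3(M;\Z)\cong\Z$. On it $\gamma_2=\gamma_3=-\frac18e_1e_2e_3$, which up to sign is the volume form of the unit 3-sphere. By \eqref{eq:y} the period of $\varphi_\ell$ is $\pm2\pi^2(a+b)=\pm4\pi^2$. For a metric with holonomy \gtwo\ the parallel 3-forms are the multiples of $\varphi$. A homothety with factor $t$ between two of our metrics therefore pulls $\varphi_{\tilde\ell}$ back to $\pm t^3\varphi_\ell$, and comparing periods gives $t=1$. By (ii), the volume of a ball of radius $R\to\infty$ is asymptotic to a universal positive constant times $\ell R^6$. Hence $\tilde\ell=\ell$.
\end{proof}

\subsection{The two ends of the family}

To find the range of $\ell$ we follow the function $\Lambda=u_1u_2/x_3$, which is the coefficient of $v_3^2$ in the metric. By \eqref{eq:Constraint} it equals $x_1x_2/(u_0u_3)$, and for parameters in $\cZ^\circ$ it tends to $\ell^2$. From \eqref{eq:ODE},
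\begin{equation}\label{eq:Lambda}
(\log\Lambda)'=-\frac{UU'}{2u_1u_2}+\frac{2(q-1)q'}{u_0u_3}.
\end{equation}
In particular, along a trapped solution $\Lambda$ increases once $q\geq1$.

\begin{lemma}\label{lem:Ends}
On $\cZ^\circ$ we have $\ell\to\infty$ as $a\to1$, and $\ell\to0$ as $a\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:Shooting}, any sequence in $\cZ^\circ$ with $a\to1$ has a subsequence converging to a point $(1,c)\in\cZ$. The limit solution has $u_3=u_2$, $x_3=x_2$ and $u_0<3u_2$, so $x_3^3\leq3u_2^4$ by \eqref{eq:Constraint}. Thus $\Lambda\geq u_1(3u_2)^{-1/3}$. This tends to infinity with $s$, because $u_2\leq u_1+1$ and $u_1\to\infty$. Given $R$, choose a time at which $q>1$ and $\Lambda>R$. Nearby parameters in $\cZ^\circ$ satisfy the same inequalities at that time, so they have $\ell^2>R$.

Now let $a$ be so small that $12e^{9/4}\sqrt a<1$, and let $s_1$ be the time at which $u_1=a$. At that time $u_2\leq2a$ and $q<1$. Since $u_3$ is increasing, $u_3\geq1$ always. So at $s_1$ we have $(x_3+28)x_3^2\geq x_1x_2x_3\geq a^3$. This gives $x_3\geq\frac16a^{3/2}$ and $\Lambda(s_1)\leq12\sqrt a$.

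Consider \eqref{eq:Lambda} for $s\geq s_1$, for as long as $\Lambda\leq1$. The integral of the first term is at most $\frac14$, since $U\leq a$ and $u_1u_2\geq a^2$. The second term is negative while $q<1$. For $q\geq1$,
\[
\frac{d(p^2)}{dq}=\frac{4p\,x\,x_3}{x_1x_2}\geq4x_3\sqrt{\frac{u_0u_3}{x_1x_2}}=\frac{4u_1u_2}{\Lambda^{3/2}}\geq4q^2-U^2\geq3q^2.
\]
When $q=1$ we have $p=u_3\geq1$. Hence $p^2\geq q^3$ and $u_0u_3=p^2-(q-1)^2\geq q^2(q-1)$. So the integral of the second term is at most $\int_1^\infty2q^{-2}dq=2$. Altogether $\Lambda\leq12e^{9/4}\sqrt a<1$. This bound therefore persists for all $s\geq s_1$, and $\ell^2\leq12e^{9/4}\sqrt a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:All}]
Let $a_0\to0$ and $a_1\to1$ in the proof of Theorem \ref{mthm:A7}. By Lemma \ref{lem:Ends} the intervals $\ell(\mathcal C)$ cover $(0,\infty)$, so $\ell\colon\cZ^\circ\to(0,\infty)$ is a continuous bijection. The sets $\cZ\cap\{a_0\leq a\leq a_1\}$ are compact by Proposition \ref{prop:Shooting}, so the same lemma shows that $\ell$ is proper. It is therefore a homeomorphism, and the proof of Theorem \ref{mthm:A7} applies with $\cZ^\circ$ in place of $\mathcal C$.
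\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M. Atiyah and N. Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{BGGG} A. Brandhuber, J. Gomis, S. Gubser and S. Gukov, \emph{Gauge theory at large $N$ and new $G_2$ holonomy metrics}, Nuclear Phys. B \textbf{611} (2001), 179--204.

\bibitem{Browder} F. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

\bibitem{Bryant} R. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. (2) \textbf{126} (1987), 525--576.

\bibitem{CGLP} M. Cveti\v{c}, G. Gibbons, H. L\"u and C. Pope, \emph{Cohomogeneity one manifolds of $\mathrm{Spin}(7)$ and $G_2$ holonomy}, Phys. Rev. D \textbf{65} (2002), 106004.

\bibitem{FG} M. Fern\'andez and A. Gray, \emph{Riemannian manifolds with structure group $G_2$}, Ann. Mat. Pura Appl. (4) \textbf{132} (1982), 19--45.

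\bibitem{FHN:Coho1} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Infinitely many new families of complete cohomogeneity one $G_2$-manifolds: $G_2$ analogues of the Taub--NUT and Eguchi--Hanson spaces}, J. Eur. Math. Soc. \textbf{23} (2021), 2153--2220.

\bibitem{FHN} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Complete noncompact $G_2$-manifolds with ALC asymptotics}, arXiv:2604.14704.

\bibitem{Hitchin} N. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. \textbf{288} (2001), 70--89.

\bibitem{HHPRW} K. Hori, K. Hosomichi, D. Page, R. Rabad\'an and J. Walcher, \emph{Non-perturbative orientifold transitions at the conifold}, J. High Energy Phys. (2005), no.~10, 026.

\bibitem{Joyce} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{Karigiannis} S. Karigiannis, \emph{Desingularization of $G_2$ manifolds with isolated conical singularities}, Geom. Topol. \textbf{13} (2009), 1583--1655.

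\bibitem{Rockafellar} R. T. Rockafellar, \emph{Generalized Hamiltonian equations for convex problems of Lagrange}, Pacific J. Math. \textbf{33} (1970), 411--427.

\bibitem{Solan} E. Solan and O. N. Solan, \emph{Browder's theorem through Brouwer's fixed point theorem}, arXiv:2107.02428.

\end{thebibliography}

\end{document}
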